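\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\operatorname{ex}_{\mathcal{F}}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}
\title{A short proof that densities of minor-closed classes are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapadia and Norin proved that the extremal function of a proper minor-closed
class of graphs is, for large $n$, a linear function with rational slope plus a
periodic function, and that the slope is attained by a subclass of bounded
pathwidth. We give a short proof of these results. It rests on one fact: every
large graph in the class has many small contractible pieces, each of which can
be glued to itself indefinitely without leaving the class.

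The proof is effective. It shows that the limiting density can be computed from
the excluded minors, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges. A class $\F$ of
graphs is \emph{minor-closed} if it contains all minors of its members, and
\emph{proper} if some graph lies outside it. We always assume that $\F$ has
arbitrarily large members. Its \emph{extremal function} and \emph{limiting
density} are
\[
\ex(n)=\max\{|E(G)| : G\in\F,\ |V(G)|=n\},\qquad
d(\F)=\limsup_{n\to\infty}\frac{\ex(n)}{n}.
\]

By a theorem of Mader~\cite{Mader}, the ratio $\ex(n)/n$ is bounded whenever
$\F$ is proper and minor-closed. Eppstein~\cite{Eppstein} studied which numbers
occur as $d(\F)$. He listed those up to $3/2$, and asked whether all of them are
rational. McDiarmid and Przykucki~\cite{MP} continued the list up to $2$.
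Eppstein's question was settled by Kapadia and Norin~\cite{KN}, who proved the
following three theorems.

\begin{thm}\label{t:rational}
If $\F$ is a proper minor-closed class, then $d(\F)\in\mathbb{Q}$.
\end{thm}

\begin{thm}\label{t:pathwidth}
Every proper minor-closed class $\F$ has a minor-closed subclass of bounded
pathwidth whose limiting density is $d(\F)$.
\end{thm}

\begin{thm}\label{t:periodic}
If $\F$ is a proper minor-closed class, then $\ex(n)-d(\F)n$ is an eventually
periodic sequence of rational numbers.
\end{thm}

Theorem~\ref{t:pathwidth} had been conjectured by Norin, and
Theorem~\ref{t:periodic} is the graph case of a conjecture of Geelen, Gerards
and Whittle on matroids; see~\cite{GGW}. Kapadia~\cite{Kapadia} had earlier
treated matroids of bounded branchwidth over a finite field.

The purpose of this paper is to give a simpler proof of
Theorems~\ref{t:rational}--\ref{t:periodic}. (The separate results of~\cite{KN}
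on topological minors are not considered here.) The proof also yields the
following.

\begin{thm}\label{t:compute}
There is an algorithm that computes the limiting density of a proper
minor-closed class from the list of its excluded minors.
\end{thm}

This answers the second part of~\cite[Question 7.2]{KN}. Kominatos, Mahmoud and
Thilikos~\cite{KMT} recently gave such an algorithm for densities below $3/2$.

\medskip
Besides Mader's theorem and textbook material, we use three results, none of
which concerns numbers of edges:
\begin{itemize}
\item every minor-closed class has finitely many excluded minors~\cite{GM20};
\item the Flat Wall theorem~\cite{GM13}, with the linear bound of Giannopoulou
and Thilikos~\cite{GT} (Theorem~\ref{t:flat});
\item the Two Paths theorem~\cite{Seymour,Thomassen} (Theorem~\ref{t:twopaths}).
\end{itemize}

We owe to~\cite{KN} the plan of contracting and gluing pieces called patches,
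and of looking for them either along a chain of separations or in a flat wall.
No result of~\cite{KN} is assumed. The argument becomes shorter in three ways.

First, we show that the patches we find can themselves be repeated, whatever
their density. All three theorems then follow from one recurrence for $\ex$. The
labelled graph minor theorem, the passage to pruned graphs, and the analysis of
light, balanced and heavy patches are not needed.

Second, we look for only one patch at a time, away from a prescribed set. Square
walls suffice for this. Hence we need neither stitched patchworks nor the
asymmetric grid and flat wall theorems used in~\cite{KN}.

Third, in a flat wall we choose a single path whose two sides are maximal. Its
consecutive edges give patches that are already glued together. This replaces
the construction of a maximal patch in each of many walls and the routing of
linkages between them.

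\medskip
Section~\ref{s:patch} introduces patches and states Theorem~\ref{t:main}, which
implies Theorems~\ref{t:rational}--\ref{t:periodic}, together with the
structural Theorem~\ref{t:struct}. Section~\ref{s:main} deduces the former from
the latter. Theorem~\ref{t:struct} is proved in Section~\ref{s:struct}, except
for the case of large treewidth, which occupies Section~\ref{s:large}.
Theorem~\ref{t:compute} is proved in Section~\ref{s:remarks}.

\subsection*{Notation}

Undefined terms and textbook results can be found in~\cite{Diestel}. Let
$[n]=\{1,\ldots,n\}$. For $D\subseteq V(G)$, the \emph{neighbours} of $D$ are
the vertices outside $D$ adjacent to a vertex of $D$; they form the set $N(D)$.
We call $D$ \emph{connected} if $G[D]$ is connected. A \emph{separation} of $G$
is a pair $(A,B)$ of vertex sets with $G=G[A]\cup G[B]$, and its \emph{order} is
$|A\cap B|$. Treewidth is denoted by $\tw$.

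From now on $\F$ is a fixed proper minor-closed class, and all constants may
depend on it. By~\cite{GM20} there is an integer $h\geq5$ such that every
excluded minor of $\F$ has at most $h$ vertices. In particular $K_h\notin\F$.

\section{Patches and the structural theorem}\label{s:patch}

Here is the idea. Suppose that a piece of a graph can be repeated indefinitely
within $\F$, each copy adding $v$ vertices and $e$ edges. Then
$\ex(n)\geq (e/v)n-O(1)$. If the same piece can be contracted at a cost of $v$
vertices and at most $e$ edges, it also provides an inductive step towards a
matching upper bound. We show that every large graph in $\F$ has many such
pieces of bounded size. The limiting density is then the largest of finitely
many ratios $e/v$.

\subsection*{Patches and their products}

Patches were introduced by Norin and Thomas (see~\cite{Norin}). Our definitions
are adapted from~\cite{KN}, where the patches below are called linked.

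For $q\geq0$, a \emph{$q$-patch} is a graph $H$ with two sequences of vertices
$L=(l_1,\ldots,l_q)$ and $R=(r_1,\ldots,r_q)$ such that $H$ contains $q$
disjoint paths, the $i$th of which joins $l_i$ to $r_i$. A path may consist of a
single vertex. We also treat $L$ and $R$ as sets. The vertices of $L\cup R$ are
the \emph{terminals}, and $V(H)-(L\cap R)$ is the \emph{core} of $H$. Put
\[
v(H)=|V(H)|-q,\qquad e(H)=|E(H)|-|E(H[L])|.
\]
The patch is \emph{non-degenerate} if $v(H)\geq1$.

The \emph{product} $HH'$ of two $q$-patches is formed from their disjoint union
by identifying $r_i$ with $l'_i$ for each $i$ and merging parallel edges. With
the sequences $L$ and $R'$ it is again a $q$-patch. The product is associative,
and the edgeless patch with $V(H)=L=R$ is an identity. The power $H^n$ has
$q+nv(H)$ vertices, at least $ne(H)$ edges, and pathwidth less than $|V(H)|$.
Contracting the $q$ paths of a factor shows the following.

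\begin{obs}\label{o:omit}
Omitting factors from a product of $q$-patches gives a minor of that product.
\end{obs}

We write $H\in\F$ if the underlying graph of $H$ is in $\F$. A patch $H$ is
\emph{tame} if it is non-degenerate and $H^n\in\F$ for all $n\geq1$.

\begin{thm}\label{t:main}
There are a tame patch $H$ and an integer $P\geq1$ such that, with
$\rho=e(H)/v(H)$, we have $\ex(n)=\ex(n-P)+\rho P$ for all sufficiently
large~$n$.
\end{thm}

This says that $\ex(n)-\rho n$ is eventually periodic. Hence $d(\F)=\rho$, and
Theorems~\ref{t:rational} and~\ref{t:periodic} follow. The minors of the powers
of $H$ form a subclass of $\F$ with bounded pathwidth and limiting density at
least $\rho$, which gives Theorem~\ref{t:pathwidth}.

Our source of tame patches is a pumping lemma. Its proof is a standard finite
index argument, in the spirit of Fellows and Langston~\cite{FL} and of the
folios of Robertson and Seymour~\cite{GM13}.

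\begin{lem}\label{l:pump}
For every $p\geq0$ there is an integer $k=k(p)\geq1$ with the following
property. If $q\leq p$, and $H_1,\ldots,H_k$ are non-degenerate $q$-patches with
$H_1\cdots H_k\in\F$, then some $H_i$ is tame.
\end{lem}

\begin{proof}
For $q$-patches write $H\equiv H'$ if
$JHJ'\in\F\Leftrightarrow JH'J'\in\F$ for all $q$-patches $J,J'$. This
equivalence relation respects products and membership in $\F$. We first bound
the number of its classes.

Consider the graphs obtainable from $H$ by deleting non-terminals and
contracting edges with a non-terminal end, where terminals keep their labels
$l_i,r_i$. Those with at most $h$ non-terminals, taken up to label-preserving
isomorphism, form the \emph{type} of $H$. The number of types is at most some
$\tau$ computable from $p$ and $h$.

Suppose that $H$ and $H'$ have the same type and $JHJ'\notin\F$. Fix the branch
sets of an excluded minor in $JHJ'$. Delete the non-terminals of $H$ that are in
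no branch set. Then, for as long as possible, contract an edge of $H$ that lies
within a branch set and has a non-terminal end. Every surviving non-terminal is
a whole branch set, so $H$ has been turned into a member of its type. We can turn
$H'$ into the same graph, and therefore $JH'J'\notin\F$. By symmetry
$H\equiv H'$. Thus there are at most $\tau$ classes.

Let $k=\tau^2$. Then $\tau$ of the given patches are equivalent; let $H$ be one
of them. Omitting the other factors shows that $H^\tau\in\F$, and so
$H,H^2,\ldots,H^\tau\in\F$. Two of $H,\ldots,H^{\tau+1}$ are equivalent, so every
power of $H$ is equivalent to one of the first $\tau$ powers. Hence $H$ is tame.
\end{proof}

\subsection*{Embedded patches}

A patch $H$ is \emph{embedded} in $G$ if it is an induced subgraph of $G$ and,
for each vertex $z\notin V(H)$, the set of neighbours of $z$ in $H$ is contained
in $L$ or in $R$. To \emph{collapse} $H$, contract each of its $q$ paths to a
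vertex and delete the rest of $H$.

\begin{obs}\label{o:collapse}
Let $H_1,\ldots,H_j$ be patches embedded in $G$ whose cores are pairwise disjoint
and non-adjacent. Collapsing all of them gives a minor of $G$ with exactly
$\sum v(H_i)$ fewer vertices and at most $\sum e(H_i)$ fewer edges.
\end{obs}

\begin{proof}
When one patch $H$ is collapsed, its vertices are replaced by $q$ vertices. The
edges of $H[L]$ and the edges with an end outside $H$ survive and stay distinct.
This settles the case $j=1$. A collapse deletes or merges only vertices of the
core, and the number of edges lost depends only on the edges incident with the
core. The other collapses do not affect these edges or their ends, so the losses
add up.
\end{proof}

We can now state the structural theorem. It is essential that $C$ does not
depend on $s$.

\begin{thm}\label{t:struct}
There is an integer $C$ such that for every $s$ and every sufficiently large
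$G\in\F$ the following holds. For each $S\subseteq V(G)$ with $|S|\leq s$, some
tame patch with at most $C$ vertices is embedded in $G$ with its core disjoint
from $S$.
\end{thm}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Take $C$ from Theorem~\ref{t:struct} and let $P=C!$. Up to isomorphism, the tame
patches with at most $C$ vertices form a finite non-empty set. Choose $H$ among
them to maximize $\rho=e(H)/v(H)$, and put $f(n)=\ex(n)-\rho n$. Note that
$\rho P$ is an integer.

Say that $H$ is a $q$-patch. For $n\geq C$ let $j=\lfloor(n-q)/v(H)\rfloor$. Some
$n$-vertex subgraph of $H^{j+1}$ contains $H^j$. Therefore
$\ex(n)\geq je(H)\geq\rho(n-C)$, that is,
\begin{equation}\label{e:lower}
f(n)\geq-\rho C.
\end{equation}

By Mader's theorem there is an integer $\mu$ such that $|E(G)|\leq\mu|V(G)|$ for
all $G\in\F$. Put $m=(2\mu C+1)CP$. Let $n$ be large, and let $G\in\F$ have $n$
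vertices and $\ex(n)$ edges. Apply Theorem~\ref{t:struct} $m$ times with $s=Cm$,
each time taking for $S$ the union of the cores found so far. This gives $m$ tame
embedded patches with disjoint cores and at most $C$ vertices each.

The union of the cores spans at most $\mu Cm$ edges. So the graph recording which
cores are adjacent has average degree at most $2\mu C$, and by Tur\'an's theorem
$CP$ of the cores are pairwise non-adjacent. Among the corresponding patches, $P$
have the same value $v\in[C]$ of $v(\cdot)$. Collapse $P/v$ of these. By
Observation~\ref{o:collapse} and the choice of $\rho$, we lose exactly $P$
vertices and at most $\rho P$ edges. Hence, for all large $n$,
\begin{equation}\label{e:upper}
f(n)\leq f(n-P).
\end{equation}

Along each residue class modulo $P$, the function $f$ changes by integers. It is
eventually non-increasing by~\eqref{e:upper} and bounded below
by~\eqref{e:lower}, so it is eventually constant. \qed

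\section{Proof of Theorem~\ref{t:struct}}\label{s:struct}

The case of large treewidth is covered by the next theorem, which is proved in
Section~\ref{s:large}.

\begin{thm}\label{t:large}
There is an integer $\theta\geq24$ with the following property. Let
$s\geq\theta$, let $G\in\F$ satisfy $\tw(G)\geq s/4$, and let $S\subseteq V(G)$
with $|S|\leq s$. Then for some $q\leq\theta$ a tame $q$-patch is embedded in $G$
with its core disjoint from $S$.
\end{thm}

Fix such a $\theta$. Call a set $D\subseteq V(G)$ \emph{reducible} if it contains
the core of a tame $q$-patch embedded in $G$, for some $q\leq\theta$. We will show
that a large set with few neighbours is reducible. If Theorem~\ref{t:large} does
not apply, we shrink the set repeatedly and obtain a long chain of separations.

Write $(A,B)\leq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$, and use $<$ if in
addition $A\neq A'$. The first lemma is the usual way of making such a chain
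linked; compare~\cite{DN}.

\begin{lem}\label{l:link}
Let $p\geq0$, $k\geq1$ and $\ell=(k+1)^{p+1}$, and let
$\sigma_1<\cdots<\sigma_\ell$ be separations of $G$ of order at most $p$. Then for
some $q\leq p$ there are separations $(A_0,B_0)<\cdots<(A_k,B_k)$ of order $q$,
with $\sigma_1\leq(A_0,B_0)$, and $q$ disjoint paths from $A_0$ to $B_k$.
\end{lem}

\begin{proof}
We use induction on $p$. Divide the sequence into $(k+1)^p$ blocks of $k+1$
consecutive terms. Consider a block with first term $(A,B)$ and last term
$(A',B')$. If $G[B\cap A']$ has $p$ disjoint paths from $A\cap B$ to $A'\cap B'$,
then all terms of the block have order $p$, and the block is as required. This
always happens when $p=0$.

Otherwise Menger's theorem gives a separation $(U,U')$ of $G[B\cap A']$ of order
less than $p$ with $A\cap B\subseteq U$ and $A'\cap B'\subseteq U'$. Then
$(A\cup U,B'\cup U')$ is a separation of $G$ of the same order, lying between
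$(A,B)$ and $(A',B')$. If this occurs in every block, apply the induction
hypothesis to the $(k+1)^p$ new separations.
\end{proof}

\begin{lem}\label{l:chain}
There is an integer $\ell$ such that, if $G\in\F$ and
$D_1\supsetneq\cdots\supsetneq D_\ell$ are subsets of $V(G)$ with at most $\theta$
neighbours each, then $D_1$ is reducible.
\end{lem}

\begin{proof}
Let $k=k(\theta)+\theta$ and $\ell=(k+1)^{\theta+1}$. Apply Lemma~\ref{l:link} to
the separations $(V(G)-D_i,\,D_i\cup N(D_i))$. Each of the resulting $q$ paths
meets each $A_i\cap B_i$ in exactly one vertex; it lies in $A_i-B_i$ before this
vertex and in $B_i-A_i$ after it. Thus for $i\in[k]$ the graph
$H_i=G[B_{i-1}\cap A_i]$ is a $q$-patch, with $L=A_{i-1}\cap B_{i-1}$ and
$R=A_i\cap B_i$ ordered according to the paths. It is non-degenerate because
$A_{i-1}\neq A_i$. It is embedded because every vertex outside it lies in
$A_{i-1}-B_{i-1}$ or in $B_i-A_i$. Moreover
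$H_1\cdots H_k=G[B_0\cap A_k]\in\F$.

A vertex of $A_0$ is in the core of $H_i$ only if it is in $B_{i-1}-B_i$. These
sets are disjoint subsets of $B_0$, so at most $|A_0\cap B_0|\leq\theta$ cores meet
$A_0$. The other cores, at least $k(\theta)$ in number, lie in $D_1$. By
Observation~\ref{o:omit} and Lemma~\ref{l:pump}, one of them is the core of a tame
patch.
\end{proof}

We need a textbook property of treewidth~\cite[Lemma 7.20]{Cygan}: for every
graph $G$ and every $S\subseteq V(G)$, there is a separation $(A,B)$ of order at
most $\tw(G)+1$ such that each of $A-B$ and $B-A$ contains at most $2|S|/3$
vertices of $S$. With $\ell$ as in Lemma~\ref{l:chain}, put $g(s)=4^{s+\ell}s$.

\begin{lem}\label{l:reducible}
Let $s\geq\theta$, $G\in\F$ and $D\subseteq V(G)$. If $|N(D)|\leq s$ and
$|D|\geq g(s)$, then $D$ is reducible.
\end{lem}

\begin{proof}
We first prove the following, for every $s\geq\theta$.
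\begin{itemize}
\item[$(*)$] If $D$ is not reducible, $|N(D)|\leq s$ and $|D|\geq4s$, then there
is $D'\subsetneq D$ with $|N(D')|<s$ and $|D'|\geq|D|/4$.
\end{itemize}
Let $G'=G[D\cup N(D)]$. A patch embedded in $G'$ with its core in $D$ is also
embedded in $G$, as no vertex outside $G'$ has a neighbour in $D$. So
Theorem~\ref{t:large}, applied to $G'$ and $S=N(D)$, shows that $\tw(G')<s/4$. Take
a separation $(A,B)$ of $G'$ of order less than $s/4+1$ that splits $N(D)$ as
above. By symmetry we may assume that $|D-B|\geq(|D|-s)/2$. Let $D'$ be $D-B$ with
one vertex removed. Then $|D'|\geq|D|/4$, and
\[
|N(D')|<\frac{2s}{3}+\Bigl(\frac s4+1\Bigr)+1\leq s,
\]
since $s\geq24$. This proves $(*)$.

Now suppose that $D_0=D$ is a counterexample to the lemma. Then no subset of $D_0$
is reducible. For $i=0,\ldots,s+\ell-1$, obtain $D_{i+1}$ from $D_i$ by applying
$(*)$ with $\max\{s-i,\theta\}$ in place of $s$. The sets
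$D_{s+1}\supsetneq\cdots\supsetneq D_{s+\ell}$ have at most $\theta$ neighbours
each, contrary to Lemma~\ref{l:chain}.
\end{proof}

As in~\cite{KN}, a patch that is too large is replaced by a smaller one inside it.

\begin{proof}[Proof of Theorem~\ref{t:struct}]
Put $C=g(2\theta+1)+2\theta$. We may assume that $s\geq\theta$ and
$|V(G)|\geq g(s)+s$. Then $V(G)-S$ is reducible by Lemma~\ref{l:reducible}. Among
the patches that witness this, choose $H$ with the smallest core. Suppose that
$|V(H)|>C$, and let $D$ consist of all but one of its non-terminals. Then
$|D|\geq g(2\theta+1)$ and $|N(D)|\leq2\theta+1$, so $D$ is reducible. But $D$ is a
proper subset of the core of $H$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:large}}\label{s:large}

Take the grid on $[2r+2]\times[r+1]$, delete the edges $(x,y)(x,y+1)$ with $x+y$
odd, and then delete the two vertices of degree one. A \emph{wall of height $r$} is
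a subdivision of this graph. It has $r+1$ horizontal paths, its \emph{rows}, and
$r+1$ disjoint zigzag paths from the first row to the last, its \emph{columns}. Its
\emph{perimeter} is the outer cycle. Its \emph{corners} $c_1,c_2,c_3,c_4$ are the
ends of the first and last rows, in cyclic order. For $r\geq2$ a wall is a
subdivision of a $3$-connected planar graph, so by Whitney's theorem it has only
one drawing in the sphere, up to homeomorphism.

Let $W$ be a wall of height at least two in $G$, with perimeter $O$. The
\emph{compass} of $W$ is the subgraph of $G$ induced by $O$ and the component of
$G-V(O)$ that contains $W-V(O)$. The wall is \emph{flat} if its compass does not
contain two disjoint paths joining $c_1$ to $c_3$ and $c_2$ to $c_4$. We use the
following part of the main theorem of~\cite{GT}.

\begin{thm}[{\cite[Theorem 1]{GT}}]\label{t:flat}
There is an integer $\alpha\geq1$, computable from $h$, such that for all $r\geq2$
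the following holds. If $G$ has no $K_h$ minor and $\tw(G)>\alpha r$, then there is
$A\subseteq V(G)$ with $|A|\leq\alpha$ such that $G-A$ has a flat wall of
height~$r$.
\end{thm}

For $Z\subseteq V(K)$, the \emph{torso} of a graph $K$ on $Z$ is obtained from
$K[Z]$ by turning the set of neighbours of each component of $K-Z$ into a clique.

\begin{thm}[\cite{Seymour,Thomassen}]\label{t:twopaths}
Let $c_1,\ldots,c_4$ be distinct vertices of a graph $K$ that has no two disjoint
paths joining $c_1$ to $c_3$ and $c_2$ to $c_4$. Then there is a set
$Z\subseteq V(K)$ containing $c_1,\ldots,c_4$ such that every component of $K-Z$
has at most three neighbours and the torso of $K$ on $Z$ is planar.
\end{thm}

The next lemma supplies the path along which our patches will lie. The maximal
choice in its proof is modelled on Tutte's argument for non-separating paths and
cycles~\cite{Tutte}.

\begin{lem}\label{l:path}
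Let $k\geq1$, and let $\Gamma$ be a graph drawn in the sphere. Let $\Omega$ be a
closed disc that contains a wall of $\Gamma$ of height $k+2$ and is bounded by its
perimeter. Suppose that every non-empty set of vertices in the interior of $\Omega$
has at least four neighbours. Then there are an induced path $p_0\ldots p_k$ in the
interior of $\Omega$, and disjoint connected sets $X,Y$ in $\Omega$ avoiding this
path, with the following property. For each $i\in[k]$ there are $x_i\in X$ and
$y_i\in Y$ such that every common neighbour of $p_{i-1}$ and $p_i$ is $x_i$
or~$y_i$.
\end{lem}

\begin{proof}
Every edge at an interior vertex is drawn in $\Omega$, so we may discard everything
outside $\Omega$. The second row of the wall contains a path from the first column
to the last that meets the perimeter only in its ends $a$ and $b$. Removing $a$ and
$b$ from the perimeter leaves two paths, with vertex sets $X_0$ and $Y_0$. Choose
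disjoint connected sets $X\supseteq X_0$ and $Y\supseteq Y_0$ such that
$M=\Gamma-(X\cup Y)$ contains an $a$--$b$ path $Q$, and such that $X\cup Y$ is
maximal.

We claim that $M=Q$. Let $U$ be the set of vertices of $M$ with a neighbour in
$X\cup Y$; note that $a,b\in U$. Each vertex of $U$ lies on every $a$--$b$ path in
$M$, since otherwise it could be added to $X$ or to $Y$. A component of $M-U$ would
lie in the interior of $\Omega$, and so would have at least four neighbours, all in
$U\subseteq V(Q)$. Rerouting $Q$ through this component, from the first of these
neighbours to the last, would avoid a vertex of $U$. Hence $V(M)=U=V(Q)$. A chord of
$Q$ would also allow us to avoid a vertex of $U$, and the claim follows.

The path $Q$ cuts $\Omega$ into two sides, one containing $X$ and the other
containing $Y$. The $k+1$ inner columns of the wall join $X_0$ to $Y_0$ and avoid
$a$ and $b$, so each of them contains an internal vertex of $Q$. Thus $Q$ has $k+1$
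consecutive internal vertices $p_0,\ldots,p_k$.

Let $w$ be a common neighbour of $p_{i-1}$ and $p_i$. By the claim,
$w\in X\cup Y$. The triangle $p_{i-1}p_iw$ bounds a face within $\Omega$, because a
non-empty set consisting of all vertices inside it would have at most three
neighbours. The edge $p_{i-1}p_i$ is incident with just one face on each side of
$Q$. So there is at most one such $w$ in $X$ and at most one in $Y$. Call them $x_i$
and $y_i$; if either does not exist, use any vertex of $X$ or $Y$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Let $k=k(\alpha+3)$, and put
\[
r=\Bigl\lceil\frac{s}{4\alpha}\Bigr\rceil-1,\qquad
r'=\Bigl\lfloor\frac{r-3}{2}\Bigr\rfloor .
\]
Since $r'$ grows linearly with $s$, we can choose $\theta\geq\max\{24,\alpha+3\}$
such that
\begin{equation}\label{e:discs}
\Bigl\lfloor\frac{r'+1}{k+3}\Bigr\rfloor\geq\sqrt{s+2}
\qquad\text{for all }s\geq\theta .
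\end{equation}
Let $s$, $G$ and $S$ be as in the statement. By Theorem~\ref{t:flat} there is a set
$A$ with $|A|\leq\alpha$ such that $G-A$ has a flat wall $W$ of height $r$. Let $O$
be its perimeter and $K$ its compass in $G-A$. Choose a smallest set $Z$ satisfying
Theorem~\ref{t:twopaths} for $K$ and the corners of $W$, and draw the torso $\Gamma$
in the sphere. Call the vertex sets of the components of $K-Z$ \emph{flaps}. The
neighbours in $K$ of a flap are its \emph{attachments}; they form a clique of
$\Gamma$ with one, two or three vertices.

\medskip\noindent
(a) \emph{Every non-empty set $D\subseteq Z$ containing no corner has at least four
neighbours in $\Gamma$.}

\smallskip
Suppose that $D$ has at most three. Passing to a component, we may assume that $D$
is connected in $\Gamma$. Then $D$ and the flaps attached to it form one component
of $K-(Z-D)$, whose neighbours are those of $D$ in $\Gamma$. So the torso on $Z-D$
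arises from $\Gamma$ by contracting $D$ to a vertex of degree at most three, and
replacing this vertex by a clique on its neighbours. Both operations preserve
planarity. This contradicts the choice of $Z$.

\medskip\noindent
(b) \emph{The graph $\Gamma-V(O)$ contains a wall $W'$ of height $r'$.}

\smallskip
If $J\subseteq V(K)$ is connected in $K$ and meets $Z$, then $J\cap Z$ is connected
in $\Gamma$, since a path through a flap can be replaced by an edge between
attachments. Apply this to the branch sets of a minor of $K$ and to the unions of
two adjacent ones. It follows that if all the branch sets meet $Z$, then their
intersections with $Z$ are branch sets of the same minor in $\Gamma$.

Now $W$ contracts onto the $(r+1)\times(r+1)$ grid, by undoing the subdivisions and
merging $(2j-1,y)$ with $(2j,y)$. Let $J$ be the branch set of an inner vertex of
this grid. It avoids $O$, and it is joined to the four corners by four paths that
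are disjoint outside $J$: in the grid, go straight to the boundary in each of the
four directions, and then follow the boundary clockwise. If $J$ lay in a flap, these
paths would contain four distinct attachments. So $J$ meets $Z$. Hence
$\Gamma-V(O)$ has an $(r-1)\times(r-1)$ grid minor. This grid contains the
unsubdivided wall of height $r'$, which has maximum degree three, and (b) follows.

\medskip
We next choose a part of $W'$ away from $S$ and $O$. For each $z\in S\cap V(K)$,
\emph{mark} $z$ if $z\in Z$, and otherwise mark one attachment of the flap containing
$z$. By~\eqref{e:discs}, $W'$ contains $s+2$ walls of height $k+2$ that lie in
pairwise disjoint closed discs bounded by their perimeters. At most $s$ of these
discs contain a marked vertex. At most one meets $V(O)\cap Z$, because this set is
connected in $\Gamma$ and avoids $W'$. Let $\Omega$ be one of the remaining discs.
By (a), Lemma~\ref{l:path} applies to $\Omega$. Let $p_i$, $X$, $Y$, $x_i$ and $y_i$
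be as in that lemma.

For $i\in[k]$ let $F_i$ be the union of the flaps attached to both $p_{i-1}$ and
$p_i$. The sets $F_i$ are pairwise disjoint, as the path $p_0\ldots p_k$ is induced.
Define
\[
H_i=G[F_i\cup\{p_{i-1},p_i,x_i,y_i\}\cup A],\qquad
L=(p_{i-1},x_i,y_i,A),\qquad R=(p_i,x_i,y_i,A),
\]
with $A$ listed in a fixed order. (These play the role of the diamond patches
of~\cite{KN}.) Since $p_{i-1}p_i$ is an edge of $\Gamma$, its ends are joined in $K$
by an edge or by a path through $F_i$. So $H_i$ is a non-degenerate $q$-patch, where
$q=|A|+3$, and its core is $F_i\cup\{p_{i-1},p_i\}$.

\medskip\noindent
(c) \emph{Each $H_i$ is embedded in $G$, and its core is disjoint from $S$.}

\smallskip
The attachments of a flap in $F_i$ form a clique, so they lie in
$\{p_{i-1},p_i,x_i,y_i\}$. These four vertices are in $\Omega$, and hence are
unmarked and not on $O$. It follows that the core avoids $S$. It also avoids $O$,
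because a flap meeting $O$ has an attachment on $O$. By the definition of the
compass, all neighbours of the core in $G$ therefore lie in $V(K)\cup A$.
Consequently all neighbours of $F_i$ belong to $H_i$. So does every common neighbour
of $p_{i-1}$ and $p_i$: it lies in $A$, or in a flap and then in $F_i$, or in $Z$ and
then in $\{x_i,y_i\}$. This proves (c).

\medskip\noindent
(d) \emph{The product $H_1\cdots H_k$ is a minor of $G$.}

\smallskip
Add to $X$ every flap with at least two attachments in $X$, and do the same for $Y$.
The two enlarged sets are connected in $K$. As a flap has at most three attachments,
they are disjoint from each other and from all the cores. Contract each of them to a
vertex. This identifies all the $x_i$ and identifies all the $y_i$, so the resulting
graph contains $H_1\cdots H_k$ as a subgraph.

\medskip
By (d) and Lemma~\ref{l:pump} some $H_i$ is tame, and by (c) it is the required
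patch.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsubsection*{Computing the density}

The graph minor theorem served only to provide the number $h$. When the excluded
minors are given, all the constants in the proof can be calculated.

\begin{proof}[Proof of Theorem~\ref{t:compute}]
From the list we read off $h$. We then compute $\alpha$, the function $k(\cdot)$ of
Lemma~\ref{l:pump}, a value of $\theta$ satisfying~\eqref{e:discs}, the number $\ell$
of Lemma~\ref{l:chain}, and finally $C$. By Section~\ref{s:main}, $d(\F)$ is the
maximum of $e(H)/v(H)$ over the tame patches with at most $C$ vertices. By
Lemma~\ref{l:pump}, a non-degenerate $q$-patch $H$ is tame if and only if
$H^{k(q)}\in\F$, which can be tested against the list. So the maximum can be found by
exhaustive search.
\end{proof}

The same calculation gives $C!$ as a period in Theorem~\ref{t:periodic}. These
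constants are enormous, and we have made no attempt to reduce them.

\subsubsection*{Remaining questions}

Two questions from~\cite{KN} are not settled by our argument. The first is whether
one can decide if a given rational number is the limiting density of some
minor-closed class. Theorem~\ref{t:compute} shows only that the set of these
densities is recursively enumerable. The second is whether a subclass of bounded
pathwidth always attains $\ex(n)$ exactly. The proof of~\eqref{e:lower} attains it up
to an additive constant.

\end{document}
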